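\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\rho_\ve}
\newcommand{\cH}{\mathcal{H}_\ve}
\newcommand{\cG}{\mathcal{G}_\ve}
\newcommand{\cE}{\mathcal{E}_\ve}
\newcommand{\cR}{\mathcal{R}_\ve}
\newcommand{\cI}{\mathcal{I}_\ve}
\newcommand{\cD}{\mathcal{D}_\ve}
\newcommand{\Le}{\mathscr{L}_\ve}
\newcommand{\sL}{\mathsf{L}}
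\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\dv}{div}

\title{Optimal rates and sharp hypotheses for the reaction-diffusion limit of a mean-field FitzHugh-Nagumo model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a mean-field FitzHugh-Nagumo network whose interactions have range $\ve$ and strength $\ve^{-2}$. Crevat proved that it converges to a reaction-diffusion system when $d\le3$, the limiting density of neurons is smooth, and the densities converge in $L^2$ faster than $\ve^2$. He also gave the rate $\ve^{2/(d+6)}$ for the modulated energy. We prove convergence in every dimension, for a bounded limiting density in $H^1$ and densities converging faster than $\sqrt\ve$, and we show that neither condition can be relaxed. We then determine the rate. Under bounds on the fourth moments, the optimal exponent is $4/(d+6)$. For bounded data and each smooth density $\rho$, the worst error has exact order $\int\ve^4\rho\,(\ve^2+\rho)^{-2}\,\md x$. The density may vanish, and the initial potentials need not be synchronized.
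\end{abstract}

\noindent\textbf{\textit{Keywords:}} Asymptotic limit, optimal rate, modulated energy, FitzHugh-Nagumo, neural network.

\noindent\textbf{\textit{Mathematics Subject Classification (2020):}} 35Q92, 35K57, 35K65, 35B25, 92B20.

\section{Introduction}

This paper concerns the limit $\ve\to0$ in the kinetic model
\begin{equation}\label{eq:f}
\left\{\begin{array}{l}
\partial_tf^\ve+\partial_v\big[f^\ve\,(N(v)-w-\mathcal K_\ve[f^\ve])\big]+\partial_w\big[f^\ve A(v,w)\big]=0,\qquad f^\ve|_{t=0}=f_0^\ve,\\[2mm]
\mathcal K_\ve[f^\ve](t,x,v)=\displaystyle\frac1{\ve^2}\int\Psi_\ve(x-x')\,(v-v')\,f^\ve(t,\md x',\md v',\md w').
\end{array}\right.
\end{equation}
The unknown is the distribution of a large population of neurons with respect to the position $x\in\R^d$, $d\ge1$, and the state $\bu=(v,w)\in\R^2$, made of a membrane potential and an adaptation variable. See \cite{CREmf} for its derivation from a finite network. A single neuron is governed by
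\[
N(v)=v(1-v)(v-a),\qquad A(v,w)=\tau(v-\gamma w),\qquad a\in(0,1),\quad\tau,\gamma\ge0,
\]
and we write $\kappa=\max_\R \md N/\md v>0$. The coupling is $\Psi_\ve=\ve^{-d}\Psi(\cdot/\ve)$, with $0<\ve\le1$ and
\begin{equation}\label{hyp:Psi}
\Psi\ge0\ \text{radial},\qquad\int\Psi(y)\,\md y=1,\qquad\sigma:=\frac1{2d}\int|y|^2\,\Psi(y)\,\md y<\infty.
\end{equation}
The density of neurons, which does not depend on time, and the local averages are given by
\[
\big(\re,\ \re V^\ve,\ \re W^\ve\big)=\int_{\R^2}(1,v,w)\,f^\ve(t,x,\md\bu).
\]

Formally, the coupling drives the potentials of the neurons at $x$ towards a common value, at the rate
\[
\lambda_\ve(x):=\ve^{-2}\,\Psi_\ve*\re(x).
\]
If $\re\to\rho$, one therefore expects $f^\ve$ to concentrate on a graph $v=V(t,x)$, and $(V^\ve,W^\ve)$ to converge to a solution of
\begin{equation}\label{eq:lim}
\partial_t(\rho V)=\sigma\dv(\rho^2\nabla V)+\rho\,(N(V)-W),\qquad\partial_t(\rho W)=\rho\,A(V,W).
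\end{equation}
A probability density on $\R^d$ cannot be bounded below. So \eqref{eq:lim} is degenerate, and there are always regions in which $\lambda_\ve$ is not large. The error is measured by the modulated energy
\[
\cH(t):=\int\re\,\big(|V^\ve-V|^2+|W^\ve-W|^2\big)\,\md x,
\]
and we put $\eta_\ve:=\|\re-\rho\|_{L^2}$.

The limit was justified by Crevat \cite[Theorem 1]{CRE}.\footnote{We use the numbering of the arXiv version. The diffusion coefficient is written there as $\frac12\int|y|^2\Psi$. Since $\int y_iy_j\Psi=\frac1d\de_{ij}\int|y|^2\Psi$, it has to be divided by $d$, as in \eqref{hyp:Psi}.} His hypotheses are: $d\le3$, $\Psi>0$, $\rho\in\mathscr C^3_b\cap H^2$, initial values $V_0,W_0\in H^2$, bounded fourth moments of $f_0^\ve$ in $(x,v,w)$, and $\eta_\ve=o(\ve^2)$. In \cite[Remark 2.8]{CRE} he states the rate $\cH=O(\ve^{2/(d+6)})$ for suitably convergent data, when moreover $\rho V,\rho W\in L^\infty_tH^4_x$. We know of no later improvement. Crevat and Filbet \cite{CF} designed asymptotic preserving schemes for this regime. A different scaling, whose limit remains nonlocal, was treated by Crevat, Faye and Filbet \cite{CFF}. For a noisy version of that scaling, Blaustein and Filbet \cite{BF} obtained precise Wasserstein estimates, with a density bounded below on a compact set, and Blaustein \cite{BLA} proved strong convergence.

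Our contribution is threefold.
\begin{itemize}
\item Convergence holds in all dimensions, for $\rho\in H^1\cap L^\infty$, bounded $(V_0,W_0)$, uniformly integrable second moments in $\bu$, and $\eta_\ve=o(\sqrt\ve)$ (Theorem \ref{thm:conv}).
\item With the regularity of the data used in \cite[Theorem 1]{CRE}, and a kernel with a moment of order above two, we bound the error by an explicit functional of $f^\ve_0$ (Theorem \ref{thm:rate}). This gives the rate $\ve^{4/(d+6)}$ for fourth moments, and faster rates for better data.
\item These rates are optimal, as are the conditions on $\eta_\ve$, on the Sobolev regularity of $\rho$ and on the moments (Theorem \ref{thm:opt}).
\end{itemize}

The proof in \cite{CRE} controls the closure error through the dissipation of the total energy. We instead follow the characteristics and add an initial layer to the solution of a closed nonlocal system. The layer has a different duration at each position, and Stein's maximal theorem \cite{STE} allows us to sum its effects without loss. We then compare the nonlocal system with \eqref{eq:lim}. For rates we use a modulated energy, as in \cite{CRE}, but we keep its dissipation. For rough data we use compactness in the spirit of Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{PON}. Weighted forms of their results are in \cite{GTS,STF}, and consistency estimates for convolution operators are in \cite{AHK}. The role of the condition $\rho\in H^1$ in uniqueness questions for the weight $\rho^2$ is known from the theory of Dirichlet forms \cite{RZ,CAF}.

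\paragraph{Outline of the paper.} Section \ref{sec:main} defines the solutions and states the results. Section \ref{sec:apriori} reduces \eqref{eq:f} to a closed system. Theorems \ref{thm:conv} and \ref{thm:rate} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:opt} in Section \ref{sec:opt}. Section \ref{sec:lim} deals with uniqueness and regularity for \eqref{eq:lim}.

\section{Main results}\label{sec:main}

We fix $T>0$, and always assume \eqref{hyp:Psi} and
\begin{equation}\label{hyp:f0}
f_0^\ve\ \text{is a probability measure on }\R^d\times B(0,R_0^\ve),\qquad\|\re\|_{L^\infty}\le M.
\end{equation}
As in \cite{CRE}, the radius $R_0^\ve$ is finite but may depend on $\ve$ in any way. The constants $c,C>0$ depend on $T$, $M$, the parameters of the model, the data $(\rho,V_0,W_0)$ and the uniform bounds assumed in each statement. They do not depend on $\ve$ or $R_0^\ve$. We write $\|\cdot\|_q$ for the norm of $L^q$.

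\subsection{Solutions of the transport equation}

Consider the probability space $\Omega=(\R^{d+2},f_0^\ve)$, with coordinates $(X,v_0,w_0)$. For $h$ on $\R^d$ and $g$ on $\Omega$, set
\[
\Le h:=\ve^{-2}\,\Psi_\ve*(\re h)-\lambda_\ve h,\qquad
\sL g:=\ve^{-2}\,\Psi_\ve*(\re\bar g)(X)-\lambda_\ve(X)\,g,
\]
where $\bar g(x)=\E[g\,|\,X=x]$. The characteristics of \eqref{eq:f} solve
\begin{equation}\label{eq:char}
\dot v_t=\sL v_t+N(v_t)-w_t,\qquad\dot w_t=A(v_t,w_t).
\end{equation}

\begin{prop}\label{prop:char}
For any bounded initial value, \eqref{eq:char} has a unique solution in $\mathscr C^1([0,T],L^\infty(\Omega))^2$. It satisfies $\|v_t\|_\infty+\|w_t\|_\infty\le C(\|v_0\|_\infty+\|w_0\|_\infty)$, where $C$ depends only on $T,a,\tau,\gamma$.
\end{prop}

This is proved in Section \ref{sec:apriori}. The solution $f^\ve(t)$ of \eqref{eq:f} is the law of $(X,v_t,w_t)$. For the data of \cite{CRE} it is the weak solution considered there. Indeed, the latter solves a linear transport equation whose field is locally Lipschitz in $\bu$, so it is carried by its characteristics.

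\subsection{Solutions of the limit system}

Let $\rho\in H^1\cap L^\infty$ be a probability density. For bounded $V$, define the distribution
\[
J[V]:=\nabla(\rho^2V)-2\rho V\nabla\rho ,
\]
which equals $\rho^2\nabla V$ when $V$ is smooth.

\begin{defi}\label{def:sol}
A weak solution of \eqref{eq:lim} with data $V_0,W_0\in L^\infty(\R^d)$ is a pair of bounded functions $V,W\in\mathscr C^0([0,T],L^2(\rho\,\md x))$ with these initial values, such that $\rho^2V\in L^2(0,T;H^1)$ and \eqref{eq:lim} holds in distributions, with $J[V]$ in place of $\rho^2\nabla V$. On $\{\rho=0\}$ we let $(V,W)$ solve $\partial_tV=N(V)-W$, $\partial_tW=A(V,W)$ with data $(V_0,W_0)$.
\end{defi}

For an integer $m\ge2$ with $m>d/2$, we shall use the regularity condition
\begin{equation}\tag{$\mathrm R_m$}
\rho\in W^{m+1,\infty}(\R^d),\qquad V_0,W_0\in H^m(\R^d).
\end{equation}
When $d\le3$, the hypotheses of \cite[Theorem 1]{CRE} imply $(\mathrm R_2)$.

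\begin{prop}\label{prop:lim}
System \eqref{eq:lim} has a unique weak solution. Under $(\mathrm R_m)$, one has $V,W\in L^\infty(0,T;H^m)$ and $\rho V\in L^2(0,T;H^{m+1})$, and almost everywhere
\begin{equation}\label{eq:strong}
\partial_tV=\sigma\big[\Delta(\rho V)-V\Delta\rho\big]+N(V)-W,\qquad\partial_tW=A(V,W).
\end{equation}
\end{prop}

The second part extends \cite[Proposition 2.5]{CRE}. The proof is given in Section \ref{sec:lim}.

\subsection{Main results}

In the limit, the deviation of $w$ from its local mean decays like $e^{-\tau\gamma t}$, as in \cite{BF}. We therefore introduce
\[
\Phi_t(x,w):=\Big(x,\ V(t,x),\ W(t,x)+e^{-\tau\gamma t}\big(w-W_0(x)\big)\Big),\qquad
\cG(t):=\E\,\big|(X,v_t,w_t)-\Phi_t(X,w_0)\big|^2.
\]
If $F_0^\ve$ is the $(x,w)$-marginal of $f_0^\ve$, then $\cG(t)$ bounds the square of the quadratic Wasserstein distance between $f^\ve(t)$ and $\Phi_t\#F_0^\ve$. We estimate the macroscopic and kinetic errors together, through
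\[
\cE:=\sup_{t\in[0,T]}\big(\cH(t)+t^2\,\cG(t)\big).
\]

\begin{thm}[Convergence]\label{thm:conv}
Let $d\ge1$, let $\rho\in H^1\cap L^\infty$ be a probability density and let $V_0,W_0\in L^\infty$. Assume that
\[
\eta_\ve=o(\sqrt\ve),\qquad\cH(0)\to0,\qquad\lim_{L\to\infty}\ \sup_\ve\int_{|\bu|>L}|\bu|^2\,\md f_0^\ve=0.
\]
Then $\cE\to0$. If in addition $F_0^\ve\to F_0$ narrowly, then for every $t\in(0,T]$,
\[
f^\ve(t)\ \longrightarrow\ \Phi_t\#F_0=\de_{V(t,x)}(v)\otimes F(t,x,w)\quad\text{narrowly},
\]
where $F$ solves $\partial_tF+\partial_w(A(V,w)F)=0$ with $F(0)=F_0$.
\end{thm}

The rate is governed by the following functional of the initial datum:
\begin{equation}\label{def:R}
\cR:=\int b^2\,\min\Big(1,\frac{1+b^2}{1+\lambda_\ve(x)}\Big)^2\,\md f_0^\ve,\qquad b:=\big|\bu-(V_0(x),W_0(x))\big|.
\end{equation}

\begin{thm}[Error estimate]\label{thm:rate}
Let $m\ge2$ be an integer with $m>d/2$. Assume that $\int|y|^{2+s}\Psi(y)\,\md y<\infty$ for some $s\in(0,2]$.
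\begin{enumerate}[(i)]
\item Under $(\mathrm R_m)$, one has $\ \cE\le C\,\big(\cH(0)+\cR+\ve^{2s}+\ve^{-2}\eta_\ve^2\big)$.
\item Under $(\mathrm R_{m+1})$, one has $\ \cE\le C\,\big(\cH(0)+\cR+\ve^{2s}+\ve^{-1}\eta_\ve^2\big)$.
\end{enumerate}
\end{thm}

To make this explicit, define
\[
\theta(p,k):=\frac{2(p-2)}{p+2+dp/k},\qquad
\Theta_\rho(\ve):=\int\frac{\ve^4\,\rho}{(\ve^2+\rho)^2}\,\md x.
\]
We call the datum \emph{monokinetic} if $f_0^\ve=\re(x)\,\de_{(V_0(x),W_0(x))}(\bu)$.

\begin{cor}\label{cor:rate}
Assume the hypotheses of Theorem \ref{thm:rate}(i).
\begin{enumerate}[(i)]
\item Suppose that, for some $p>2$ and $k>0$,
\begin{equation}\label{hyp:mom}
\sup_\ve\int\big(|x|^k+|\bu|^p\big)\,\md f_0^\ve<\infty,
\end{equation}
and that $2s\ge\theta(p,k)$. Then $\cE\le C\,(\cH(0)+\ve^{\theta(p,k)}+\ve^{-2}\eta_\ve^2)$.
\item If $s=2$, $\re=\rho$ and $\sup_\ve R_0^\ve<\infty$, then $\cE\le C\,(\cH(0)+\Theta_\rho(\ve))$.
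\item If $s=2$, $\re=\rho$ and the datum is monokinetic, then $\cE\le C\ve^4$.
\end{enumerate}
\end{cor}

The setting of \cite{CRE} is $p=k=4$ and $\eta_\ve=o(\ve^2)$, for which we obtain
\[
\sup_{t\le T}\cH(t)\le C\,\big(\cH(0)+\ve^{4/(d+6)}\big).
\]
This is the square of the earlier rate, and no $H^4$ bound is needed. We do ask that $\Psi$ have a moment of order $2+\frac2{d+6}$. No such condition is listed in \cite[Remark 2.8]{CRE}. However, with a second moment only, even $\ve^{-2}(\Psi_\ve*h-h)\to\sigma\Delta h$ may hold at no algebraic rate for a fixed smooth $h$.

As examples for (ii), $\Theta_\rho(\ve)$ has order $\ve^2|\log\ve|^{(d-2)/2}$ for a Gaussian density, $\ve^{2k/(d+k)}$ for $\rho\propto(1+|x|^2)^{-(d+k)/2}$, and $\ve^{2+2/n}$ for $\rho\propto(1-|x|^2)_+^n$ with $n\geq 3$.

\begin{thm}[Optimality]\label{thm:opt}
In each of the following examples, $\cH(0)=0$.
\begin{enumerate}[(a)]
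\item For every probability density $\rho\in W^{2,\infty}$, there is a datum $f_0$ independent of $\ve$, with marginal $\rho$, bounded support in $\bu$ and $V_0=W_0=0$, such that $\sup_t\cH(t)\ge c\,\Theta_\rho(\ve)$.
\item Let $p\ge2$, $k>0$ and $\theta'>\theta(p,k)$. There are a smooth density $\rho$ and data satisfying \eqref{hyp:mom}, with $\re=\rho$ and $V_0=W_0=0$, such that $\sup_t\cH(t)\ge\ve^{\theta'}$ for small $\ve$. If $p=2$, they can be chosen so that $\liminf_{\ve\to0}\sup_t\cH(t)>0$.
\item If $\int|y|^4\Psi<\infty$, there is a monokinetic datum with $\re=\rho$ and $\rho,V_0,W_0\in\mathscr C_c^\infty$, such that $\sup_t\cH(t)\ge c\,\ve^4$ for small $\ve$.
\item If $\Psi$ has compact support, there are $\rho,V_0,W_0\in\mathscr C^\infty_c$ and monokinetic data such that $\eta_\ve=O(\sqrt\ve)$ and $\liminf_{\ve\to0}\sup_t\cH(t)>0$. For a Gaussian kernel, the same holds with $\eta_\ve=O(\sqrt\ve\,|\log\ve|^{1/4})$.
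\item Let $d=1$, $\Psi=\frac12\one_{[-1,1]}$ and $\beta<1$. There are $\rho\in H^\beta\cap L^\infty$, $V_0,W_0\in L^\infty$ and two families of monokinetic data with $\eta_\ve=o(\sqrt\ve)$, such that no bounded pair $(V,W)$ satisfies $\sup_t\cH(t)\to0$ for both families.
\end{enumerate}
\end{thm}

\begin{rmk}
Parts (a), (b) and (c) show that the three rates of Corollary \ref{cor:rate} are optimal, the one in (i) at the level of the exponent. Parts (b), (d) and (e) show that, in Theorem \ref{thm:conv}, uniform integrability cannot be replaced by boundedness, $o(\sqrt\ve)$ by $O(\sqrt\ve)$, or $H^1$ by $H^\beta$ with $\beta<1$. By (d), the factor $\ve^{-1}$ in Theorem \ref{thm:rate}(ii) is optimal too. We do not know whether the extra derivative assumed there is needed.
\end{rmk}

\section{\textit{A priori} estimates for the transport equation}\label{sec:apriori}

In this section we write $\lambda=\lambda_\ve$ and $\Lambda=1+\lambda_\ve$. On $\Omega$, these functions are evaluated at $X$.

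\subsection{Stability of the characteristics}

The operator $\sL$ is bounded on every $L^q(\Omega)$ and symmetric on $L^2(\Omega)$. Moreover $\sL1=0$, and $\sL+\|\lambda\|_\infty$ preserves positivity. Hence $\sS_t=e^{t\sL}$ is a symmetric Markov semigroup: it is self-adjoint on $L^2(\Omega)$, preserves positivity, fixes constants and contracts every $L^q(\Omega)$. Stein's maximal theorem \cite[Chapter III]{STE} states that every such semigroup satisfies
\begin{equation}\label{eq:stein}
\big\|\sup_{t>0}|\sS_tg|\big\|_2\le C_*\|g\|_2,
\end{equation}
with an absolute constant $C_*$.

Since $\operatorname{sgn}(e)\,\sL e\le\sL|e|$, a solution of $\dot e=\sL e+\mathsf c\,e+h$ with a coefficient $\mathsf c\le\kappa$ satisfies $\partial_t|e|\le\sL|e|+\kappa|e|+|h|$. Therefore
\begin{equation}\label{eq:kato}
|e_t|\le\sS_t|e_0|+\int_0^t\sS_{t-t'}\big(\kappa|e_{t'}|+|h_{t'}|\big)\,\md t'.
\end{equation}

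\begin{proof}[Proof of Proposition \ref{prop:char}]
The Cauchy-Lipschitz theorem in $L^\infty(\Omega)^2$ gives a unique local solution. As $N(v)=\mathsf c\,v$ with $\mathsf c\le\kappa$, we may apply \eqref{eq:kato} with $e=v$ and $h=-w$. Together with $|w_t|\le|w_0|+\tau\int_0^t|v|$ and Gr\"onwall's lemma, this gives the stated bound, so the solution is global.
\end{proof}

The point of the next lemma is that the residuals are integrated in time \emph{before} the norm is taken.

\begin{lem}\label{lem:stab}
Let $(v,w)$ solve \eqref{eq:char}. Let $(\tilde v,\tilde w)\in\mathscr C^1([0,T],L^\infty(\Omega))^2$ solve the same system with residuals $h_1$ and $h_2$ added to the two right-hand sides. Then
\[
\sup_{t\le T}\|(v_t-\tilde v_t,\,w_t-\tilde w_t)\|_2\le C\,\|(v_0-\tilde v_0,\,w_0-\tilde w_0)\|_2+C\,\Big\|\int_0^T(|h_1|+|h_2|)\,\md t\Big\|_2 .
\]
\end{lem}

\begin{proof}
Put $e=v-\tilde v$ and $\hat e=w-\tilde w$. Then \eqref{eq:kato} holds with $h=-\hat e-h_1$, and $|\hat e_t|\le|\hat e_0|+\int_0^t(\tau|e|+|h_2|)$. For $g\ge0$, symmetry and \eqref{eq:stein} give
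\[
\E\Big[g\int_0^t\sS_{t-t'}|h_1(t')|\,\md t'\Big]\le\E\Big[\sup_{t'>0}\sS_{t'}g\ \int_0^T|h_1|\,\md t'\Big]\le C_*\|g\|_2\,\Big\|\int_0^T|h_1|\,\md t'\Big\|_2.
\]
By duality, this bounds the $L^2$ norm of the contribution of $h_1$ to \eqref{eq:kato}. For the other terms we use that $\sS_t$ is a contraction, and we conclude by Gr\"onwall's lemma.
\end{proof}

\subsection{Reduction to a closed system}

Let $V_0,W_0\in L^\infty$, and let $(U,Z)=(U^\ve,Z^\ve)$ be the solution in $L^\infty(\R^d)^2$ of
\begin{equation}\label{eq:U}
\partial_tU=\Le U+N(U)-Z,\qquad\partial_tZ=A(U,Z),\qquad(U,Z)|_{t=0}=(V_0,W_0).
\end{equation}
The semigroup $e^{t\Le}$ preserves positivity and fixes constants. So the proof of Proposition \ref{prop:char} applies and gives
\begin{equation}\label{eq:Ubound}
\|U(t)\|_{L^\infty(\R^d)}+\|Z(t)\|_{L^\infty(\R^d)}\le C.
\end{equation}
The pair $(U,Z)(t,X)$ solves \eqref{eq:char}. In particular, $(V^\ve,W^\ve)=(U,Z)$ for monokinetic data. In general, set
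\[
\cI(t):=\int\re\,\big(|U-V|^2+|Z-W|^2\big)\,\md x.
\]

\begin{prop}\label{prop:closure}
One has $\ \cE\le C\,\big(\cH(0)+\cR+\sup_{t\le T}\cI(t)\big)$.
\end{prop}

\begin{proof}
Let $\zeta=(v_0,w_0)-(V_0,W_0)(X)$, so that $|\zeta|=b$ and $\|\E[\zeta|X]\|_2^2=\cH(0)$. With $\Gamma=\{1+b^2\le\Lambda\}$, definition \eqref{def:R} reads
\[
\cR=\E\big[b^2\one_{\Gamma^c}\big]+\E\big[b^2(1+b^2)^2\Lambda^{-2}\one_\Gamma\big].
\]
We truncate and recentre the initial fluctuation:
\[
(\xi_0,\omega_0):=\zeta\one_\Gamma-\E[\zeta\one_\Gamma|X],\qquad n:=|(\xi_0,\omega_0)|.
\]
Then $\zeta-(\xi_0,\omega_0)=\zeta\one_{\Gamma^c}-\E[\zeta\one_{\Gamma^c}|X]+\E[\zeta|X]$. By this identity and the conditional Jensen inequality,
\begin{equation}\label{eq:trunc}
\|\zeta-(\xi_0,\omega_0)\|_2^2\le\cH(0)+\cR,\qquad\big\|(n+n^3)/\Lambda\big\|_2^2\le C\,\cR.
\end{equation}

Let $\omega_t=e^{-\tau\gamma t}\omega_0$, let $\xi_t$ solve $\dot\xi=-\lambda\xi-\omega$ starting from $\xi_0$, and define
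\[
\tilde v_t=U(t,X)+\xi_t,\qquad\tilde w_t=Z(t,X)+\omega_t.
\]
Both $\xi_t$ and $\omega_t$ have zero mean given $X$, so $\sL\xi=-\lambda\xi$. It follows that $(\tilde v,\tilde w)$ solves \eqref{eq:char} with the residuals
\[
h_1=N(U)-N(U+\xi),\qquad h_2=-\tau\xi.
\]
By \eqref{eq:Ubound}, $|h_1|+|h_2|\le C(|\xi|+|\xi|^3)$. Since $e^{-\lambda t}\le e^Te^{-\Lambda t}$, Duhamel's formula gives $|\xi_t|\le Cn\,(e^{-\Lambda t}+\Lambda^{-1})$. Hence
\[
\int_0^T(|h_1|+|h_2|)\,\md t\le C\,\frac{n+n^3}\Lambda,\qquad t\,|\xi_t|\le C\,\frac n\Lambda .
\]
Lemma \ref{lem:stab} and \eqref{eq:trunc} now yield
\begin{equation}\label{eq:layer}
\|v_t-\tilde v_t\|_2^2+\|w_t-\tilde w_t\|_2^2+t^2\|\xi_t\|_2^2\le C\,(\cH(0)+\cR).
\end{equation}
We have $V^\ve-U=\E[v_t-\tilde v_t|X]$ and $W^\ve-Z=\E[w_t-\tilde w_t|X]$, so \eqref{eq:layer} gives the bound on $\cH$. The bound on $t^2\cG$ follows from \eqref{eq:trunc} and \eqref{eq:layer}, because the two nonzero components of $(X,v_t,w_t)-\Phi_t(X,w_0)$ are
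\[
(v_t-\tilde v_t)+\xi_t+(U-V)\quad\text{and}\quad(w_t-\tilde w_t)+(Z-W)+e^{-\tau\gamma t}\big(\omega_0-(w_0-W_0)\big).\qedhere
\]
\end{proof}

\subsection{Size of the remainder}

Let $\Delta_\ve h:=\ve^{-2}(\Psi_\ve*h-h)$ and $r:=\re-\rho$. By Taylor's formula, $\|\Delta_\ve h\|_\infty\le C\|\nabla^2h\|_\infty$. If $\re=\rho\in W^{2,\infty}$, then $\Lambda=1+\rho/\ve^2+\Delta_\ve\rho$ and $\Lambda\ge1$, so
\begin{equation}\label{eq:Lambda}
c\,(1+\rho/\ve^2)\le\Lambda\le C\,(1+\rho/\ve^2).
\end{equation}
We also note that $\eta_\ve\to0$ implies $\|r\|_1=2\int(\rho-\re)_+\to0$, by dominated convergence.

\begin{lem}\label{lem:R}
\begin{enumerate}[(i)]
\item Under the hypotheses of Theorem \ref{thm:conv}, $\cR\to0$.
\item If $\rho\in W^{2,\infty}$ and \eqref{hyp:mom} holds, then $\cR\le C(\ve^{\theta(p,k)}+\ve^{-2}\eta_\ve^2)$.
\item If $\re=\rho\in W^{2,\infty}$ and $\sup_\ve R_0^\ve<\infty$, then $\cR\le C\,\Theta_\rho(\ve)$.
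\end{enumerate}
\end{lem}

\begin{proof}
For every $L\ge1$,
\begin{equation}\label{eq:Rsplit}
\cR\le\E[b^2\one_{b>L}]+L^2\int\re\,\min(1,2L^2/\Lambda)\,\md x .
\end{equation}

(i) Both $\re$ and $\ve^2\lambda$ tend to $\rho$ in $L^1$. So the last integral tends to $0$ for fixed $L$. The first term is small for large $L$, uniformly in $\ve$.

(ii) We have $\re=\ve^2\lambda-\ve^2\Delta_\ve\rho+r-\Psi_\ve*r\le C\ve^2\Lambda+|r-\Psi_\ve*r|$. We use this on $\{|x|\le R\}$, and \eqref{hyp:mom} outside. The integral in \eqref{eq:Rsplit} is then at most
\[
C\big(R^{-k}+\ve^2L^2R^d+R^{d/2}\eta_\ve\big)\le C\big(R^{-k}+\ve^2L^2R^d+\ve^{-2}L^{-2}\eta_\ve^2\big).
\]
Choose $L$ and $R$ by
\begin{equation}\label{eq:LR}
L^{p+2+dp/k}=\ve^{-2},\qquad R=L^{p/k}.
\end{equation}
Then $R^{-k}=\ve^2L^2R^d=L^{-p}$. As $\E[b^2\one_{b>L}]\le CL^{2-p}$ and $L^{2-p}=\ve^{\theta(p,k)}$, the claim follows.

(iii) Here $b\le C$, so $\cR\le C\int\rho\,\Lambda^{-2}$, and we apply \eqref{eq:Lambda}.
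\end{proof}

\section{Proofs of Theorems \ref{thm:conv} and \ref{thm:rate}}\label{sec:proof}

By Proposition \ref{prop:closure}, it remains to estimate $\cI$.

\subsection{Difference quotients}

For a function $h$ on $\R^d$, define the following functions of $(x,y)\in\R^{2d}$:
\[
h':=h(x+\ve y),\qquad Dh:=\frac{h'-h}\ve .
\]
In this section a prime never denotes a derivative. The measure $\md\nu=\Psi(y)\,\md y\,\md x$ is invariant under $(x,y)\mapsto(x+\ve y,-y)$, which exchanges $h$ and $h'$. Consequently
\[
-\int\re\,g\,\Le h\,\md x=\frac12\int\re\re'\,Dg\,Dh\,\md\nu=:\cD(g,h).
\]
We write $\cD(h)=\cD(h,h)$. By dominated convergence in $y$, we have $h'\to h$ in $L^2(\nu)$ if $h\in L^2$, and $Dh\to y\cdot\nabla h$ in $L^2(\nu)$ if $h\in H^1$. Multiplying \eqref{eq:U} by $\re U$ and using \eqref{eq:Ubound}, we get
\begin{equation}\label{eq:energy}
\int_0^T\cD(U)\,\md t\le C.
\end{equation}

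Let $\de_zh:=h(\cdot+z)-h$. The next estimate is of the type used in \cite{BBM,PON}.

\begin{lem}\label{lem:transl}
For $q\in\{1,2\}$ and $h\in L^q(\R^d)$, one has $\|\de_zh\|_q\le C\,(|z|+\ve)\,\|Dh\|_{L^q(\nu)}$.
\end{lem}

\begin{proof}
The function $\varpi(z)=\|\de_zh\|_q$ is even and subadditive, and $\int\varpi(\ve y)\Psi(y)\,\md y\le\ve\|Dh\|_{L^q(\nu)}$. Translations are continuous in $L^1$, so there is $r_0>0$ such that $\int\min(\Psi(y),\Psi(y+z))\,\md y\ge\frac12$ for $|z|\le r_0$. Integrate $\varpi(\ve z)\le\varpi(\ve y)+\varpi(\ve(y+z))$ against this minimum. We obtain $\varpi(\ve z)\le4\ve\|Dh\|_{L^q(\nu)}$ for $|z|\le r_0$, and subadditivity gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

Steps 1 to 3 use only \eqref{eq:U} and the assumptions on $\re,\rho,V_0,W_0$. They construct a weak solution of \eqref{eq:lim}.

\paragraph{Step 1: the region where neurons are missing.}
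Let $B=\{\re<\rho/2\}$, so that $\|\rho\one_B\|_2\le2\eta_\ve$. Let $\chi(x,y)$ equal $1$ if neither $x$ nor $x+\ve y$ belongs to $B$, and $0$ otherwise. Then $\chi\rho\rho'\le4\re\re'$, and by symmetry
\[
\int(1-\chi)\,\rho\rho'\,\md\nu\le2\int\one_B\,\rho\,(\rho+\ve|D\rho|)\,\md\nu\le C\,(\eta_\ve^2+\ve\eta_\ve).
\]
Since $|DU|\le C/\ve$, we find, uniformly in time,
\begin{equation}\label{eq:bad}
\int(1-\chi)\,\rho\rho'\,|DU|\,\md\nu\le C\,\Big(\frac{\eta_\ve^2}\ve+\eta_\ve\Big)\longrightarrow0.
\end{equation}
This is the only place where we need more than $\eta_\ve\to0$.

\paragraph{Step 2: compactness.}
Expanding both sides shows that
\begin{equation}\label{eq:id}
D(\rho^2U)=\rho\rho'\,DU+(\rho U+\rho'U')\,D\rho.
\end{equation}
By Step 1 and the Cauchy-Schwarz inequality, $\|D(\rho^2U)\|_{L^1(\nu)}\le C(1+\cD(U)^{1/2})$.

Suppose first that $V_0\in\mathscr C_c^\infty$, so that $\cD(V_0)\le C$. Multiplying \eqref{eq:U} by $\re\partial_tU$ gives
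\[
\sup_{t\le T}\cD(U)+\int_0^T\!\!\int\re\,|\partial_tU|^2\,\md x\,\md t\le C.
\]
With Lemma \ref{lem:transl}, we see that $h=\rho^2U$ satisfies
\[
|h|\le C\rho^2,\qquad\|\de_zh(t)\|_1\le C(|z|+\ve),\qquad\|h(t_2)-h(t_1)\|_1\le C\big(|t_2-t_1|^{1/2}+\|r\|_1\big).
\]
By the Kolmogorov-Riesz and Arzel\`a-Ascoli theorems, $\rho^2U$ is relatively compact in $\mathscr C^0([0,T],L^1)$ along any sequence $\ve\to0$.

For general $V_0$, take a uniformly bounded sequence $V_0^j\in\mathscr C_c^\infty$ converging to $V_0$ almost everywhere. Let $U^j$ be the solution of \eqref{eq:U} with data $(V_0^j,W_0)$. Lemma \ref{lem:stab}, \eqref{eq:Ubound} and $\|r\|_1\to0$ give
\[
\limsup_{\ve\to0}\ \sup_{t\le T}\|\rho^2(U-U^j)\|_1\le C\,\|V_0-V_0^j\|_{L^2(\rho\,\md x)}.
\]
The right-hand side tends to $0$ with $j$, so the compactness persists.

Thus, along a subsequence, $\rho^2U\to\rho^2V$ in $\mathscr C^0([0,T],L^1)$ for some bounded $V$. For every $\de>0$,
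\[
\int\rho\,|U-V|^2\,\md x\le C\int_{\rho<\de}\rho\,\md x+\frac C\de\int\rho^2|U-V|\,\md x.
\]
Hence $U\to V$ in $\mathscr C^0([0,T],L^2(\rho\,\md x))$. By Duhamel's formula, $Z$ converges in the same space to the solution $W$ of $\partial_tW=A(V,W)$, $W(0)=W_0$. As $\|r\|_1\to0$, it follows that $\sup_t\cI(t)\to0$ along the subsequence.

\paragraph{Step 3: identification of the limit.}
By \eqref{eq:energy}, we may assume that $G_\ve:=\sqrt{\re\re'}\,DU$ converges weakly in $L^2(\md t\,\md\nu)$ to some $G$. The functions $\rho'$, $\re$ and $\re'$ tend to $\rho$ in $L^2(\nu)$, and we may assume that they do so $\nu$-almost everywhere.

Set $\pi_\ve=\chi\rho\rho'/\sqrt{\re\re'}$ where $\chi\rho\rho'>0$, and $\pi_\ve=0$ elsewhere. Then $\pi_\ve\to\rho$ $\nu$-almost everywhere. Moreover $\pi_\ve^2\le4\rho\rho'$, and $\rho\rho'\to\rho^2$ in $L^1(\nu)$. So $\pi_\ve\to\rho$ in $L^2(\nu)$. With \eqref{eq:bad}, we obtain
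\[
\rho\rho'\,DU=\pi_\ve G_\ve+(1-\chi)\rho\rho'\,DU\ \rightharpoonup\ \rho\,G\qquad\text{weakly in }L^1(\md t\,\md\nu).
\]
The last term of \eqref{eq:id} converges strongly in this space to $2\rho V\,y\cdot\nabla\rho$.

Let $\varphi\in\mathscr C_c^\infty((0,T)\times\R^d)$. We test \eqref{eq:id} with $\varphi(t,x)\,y_i\one_{|y|\le K}$, moving the difference quotient onto $\varphi$ in the left-hand side. We let $\ve\to0$ and then $K\to\infty$. Since $\int y_iy_j\Psi=2\sigma\de_{ij}$, the result is
\[
2\sigma\,J[V]=\rho\int y\,G\,\Psi(y)\,\md y\ \in\ L^2((0,T)\times\R^d).
\]
In particular, $\rho^2V\in L^2(0,T;H^1)$. Next, $\sqrt{\re\re'}\,D\varphi\to\rho\,y\cdot\nabla\varphi$ strongly in $L^2(\md t\,\md\nu)$, so
\[
\int_0^T\cD(U,\varphi)\,\md t\ \longrightarrow\ \frac12\int_0^T\!\!\int G\,\rho\,y\cdot\nabla\varphi\,\md\nu\,\md t=\sigma\int_0^T\!\!\int J[V]\cdot\nabla\varphi\,\md x\,\md t.
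\]
We can now pass to the limit in \eqref{eq:U} tested with $\re\varphi$. Therefore $(V,W)$ is a weak solution of \eqref{eq:lim}.

\paragraph{Step 4: conclusion.}
The weak solution is unique by Section \ref{sec:lim}, so $\sup_t\cI(t)\to0$ for the whole family. Proposition \ref{prop:closure} and Lemma \ref{lem:R}(i) give $\cE\to0$.

For the last assertion, fix $t>0$ and a bounded Lipschitz function $\varphi$ on $\R^{d+2}$. Since $\cG(t)\to0$, it is enough to show that $\int\varphi\circ\Phi_t\,\md F_0^\ve\to\int\varphi\circ\Phi_t\,\md F_0$. This is clear if $V(t)$, $W(t)$ and $W_0$ are continuous. In general, replace them by bounded continuous functions at distance at most $\de$ in $L^1(\rho\,\md x)$. This changes both integrals by at most $C\de+o(1)$, because $\|r\|_1\to0$. Finally, the last component of $\Phi_t$ is the flow of $\dot w=A(V,w)$, which gives the equation for $F$. \qed

\subsection{Proof of Theorem \ref{thm:rate}}

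We use Glaeser's inequality \cite{GLA}. A nonnegative function $\rho\in W^{2,\infty}(\R^d)$ satisfies $|\nabla\rho|^2\le2\|\nabla^2\rho\|_\infty\,\rho$, as one sees by minimizing the Taylor upper bound for $\rho(x+z)$ over $z$. So $\rho\in H^1$, the function $\sqrt\rho$ is Lipschitz, and
\begin{equation}\label{eq:glaeser}
|\nabla\rho|^2\le C\rho,\qquad|D\rho|^2\le C\,|y|^2\max(\rho,\rho').
\end{equation}

Put $e=U-V$, which is bounded uniformly in $\ve$, and
\[
g=\re\,e,\qquad\|g\|_*=\|g\|_2+\|Dg\|_{L^2(\nu)},\qquad Q=\Delta_\ve-\sigma\Delta.
\]
Observe that $\|g\|_2^2\le M\cI$ and that $\Le V=\Delta_\ve(\re V)-V\Delta_\ve\re$. Subtracting \eqref{eq:strong} from \eqref{eq:U}, and using $e\,(N(U)-N(V))\le\kappa e^2$, we obtain
\begin{equation}\label{eq:modul}
\frac12\frac{\md\cI}{\md t}+\cD(e)\le C\,\cI+\mathcal T_1+\mathcal T_2,\qquad\cI(0)=0,
\end{equation}
where
\[
\mathcal T_1=\int g\,\big[Q(\rho V)-V\,Q\rho\big]\,\md x,\qquad\mathcal T_2=\frac1\ve\int g\,r'\,DV\,\md\nu.
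\]

\paragraph{What the dissipation controls.} We claim that
\begin{equation}\label{eq:gstar}
\|g\|_*^2\le C\,\big(\cD(e)+\cI+\ve^{-2}\eta_\ve^2\big).
\end{equation}
By symmetry, it suffices to integrate $|Dg|^2$ over the set $\{\re'\le\re\}$. Write $Dg=\re'\,De+e\,D\re$. On this set the square of the first term is at most $\re\re'|De|^2$. For the second term, we have on the same set
\begin{equation}\label{eq:Drho}
|D\re|^2\le C\,|y|^2\re+C\,\ve^{-2}\big(r^2+(r')^2\big).
\end{equation}
Indeed, if $\max(\rho,\rho')\le2\re$, this follows from \eqref{eq:glaeser} and $D\re=D\rho+Dr$. Otherwise,
\[
|r|+|r'|\ge\max(\rho,\rho')-\re\ge\re\ge\ve\,|D\re|.
\]
Multiplying \eqref{eq:Drho} by the bounded function $e^2$ and integrating, we get \eqref{eq:gstar}.

\paragraph{Estimate of the consistency term.}
Taylor's formula and the symmetry of $\Psi$ give
\begin{equation}\label{eq:Q}
Qh=-\frac12\int\!\!\int_0^1(1-\vartheta)\ \de_{-z}\de_z\big[y^T\nabla^2h\,y\big]\,\md\vartheta\ \Psi(y)\,\md y,\qquad z=\vartheta\ve y.
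\end{equation}
Let $\ell(y)=\min(1,\ve(1+|y|))$. Since $\ell^2\le\ell^s$, we have $\int|y|^2\ell^2\,\Psi\le C\ve^s$. For $|z|\le\ve|y|$, Lemma \ref{lem:transl} and Proposition \ref{prop:lim} give
\begin{gather*}
\|\de_zg\|_2\le C\ell\,\|g\|_*,\qquad
\|\de_z(gV)\|_1\le\|\de_zg\|_2\|V\|_2+\|g\|_2\|\de_zV\|_2\le C\ell\,\|g\|_*,\\
\|\de_z\nabla^2(\rho V)\|_2\le C\ell\,\|\rho V\|_{H^3},\qquad\|\de_z\nabla^2\rho\|_\infty\le C\ell.
\end{gather*}
The adjoint of $\de_{-z}$ is $\de_z$. Pairing \eqref{eq:Q} with $g$ for $h=\rho V$, and with $gV$ for $h=\rho$, we deduce
\begin{equation}\label{eq:T1i}
|\mathcal T_1|\le C\ve^s\,\big(1+\|\rho V\|_{H^3}\big)\,\|g\|_*.
\end{equation}
Under $(\mathrm R_{m+1})$ we can leave both differences on $h$. We use $\|\de_{-z}\de_z\nabla^2h\|_q\le C\ell^2\|h\|_{W^{4,q}}$ for $q\in\{2,\infty\}$, and get
\begin{equation}\label{eq:T1ii}
|\mathcal T_1|\le C\ve^s\,\big(1+\|\rho V\|_{H^4}\big)\,\|g\|_2.
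\end{equation}

\paragraph{Estimate of the density term.}
Assume $(\mathrm R_m)$. Write $g=g_1+g_2$, where $g_1$ is a mollification of $g$ at scale $\ve$. Lemma \ref{lem:transl} gives $\|g_1\|_{H^1}+\ve^{-1}\|g_2\|_2\le C\|g\|_*$. Since $m>d/2$, the product is bounded from $H^1\times H^{m-1}$ to $L^2$. For each $y$ we have $\|DV\|_{H^{m-1}}\le C|y|$ and $\|DV\|_\infty\le C/\ve$. Therefore $\|g\,DV\|_{L^2(\md x)}\le C(1+|y|)\|g\|_*$, and
\begin{equation}\label{eq:T2i}
|\mathcal T_2|\le C\,\ve^{-1}\eta_\ve\,\|g\|_*.
\end{equation}
Assume now $(\mathrm R_{m+1})$. Exchanging $x$ and $x+\ve y$, we find
\[
\mathcal T_2=-\frac1\ve\int g'\,r\,DV\,\md\nu=-\int r\,Dg\,DV\,\md\nu-\int r\,g\,\Delta_\ve V\,\md x .
\]
As $m\ge(d+1)/2$, the space $H^{m+1}$ embeds in $\mathscr C_b^{1,1/2}$. Hence $|DV|\le C|y|$ and $|\Delta_\ve V|\le C\ve^{-1/2}$. With \eqref{eq:gstar}, this gives
\begin{equation}\label{eq:T2ii}
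|\mathcal T_2|\le C\eta_\ve\,\big(\cD(e)^{1/2}+\cI^{1/2}+\ve^{-1}\eta_\ve\big)+C\ve^{-1/2}\eta_\ve\,\cI^{1/2}\le\cD(e)+C\,\cI+C\,\ve^{-1}\eta_\ve^2 .
\end{equation}

\paragraph{Conclusion.}
In case (i), \eqref{eq:T1i}, \eqref{eq:T2i}, \eqref{eq:gstar} and Young's inequality turn \eqref{eq:modul} into
\[
\frac{\md\cI}{\md t}\le C\,\Big(\cI+\ve^{2s}\big(1+\|\rho V\|_{H^3}^2\big)+\ve^{-2}\eta_\ve^2\Big).
\]
In case (ii), \eqref{eq:T1ii} and \eqref{eq:T2ii} give the same inequality with $\|\rho V\|_{H^4}$ and $\ve^{-1}\eta_\ve^2$. In both cases the norm of $\rho V$ is square integrable in time, by Proposition \ref{prop:lim}. Gr\"onwall's lemma and Proposition \ref{prop:closure} complete the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Combine Theorem \ref{thm:rate}(i) with Lemma \ref{lem:R}. For (ii), note that $\ve^4\le(1+M)^2\,\Theta_\rho(\ve)$. For (iii), note that $b=0$, so $\cR=\cH(0)=0$.
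\end{proof}

\section{Proof of Theorem \ref{thm:opt}}\label{sec:opt}

In (a) and (b) we have $V_0=W_0=0$, so $V=W=0$. We fix a smooth, compactly supported probability density $\mu$ on $\R^2$, with mean zero and $m_3:=\int v^3\mu\,\md\bu\ne0$. Its dilations are $\mu_L=L^{-2}\mu(\cdot/L)$. Taking the conditional expectation in \eqref{eq:char} gives
\begin{equation}\label{eq:Veps}
\partial_tV^\ve=\Le V^\ve+\E[N(v_t)\,|\,X=x]-W^\ve .
\end{equation}

\subsection{The rates}

\paragraph{Proof of (a).}
Take $f_0=\rho\otimes\mu_L$. By Proposition \ref{prop:char}, we can fix $L$ so small that $|v_t|\le a$ on $[0,T]$ for all $\ve$. Then $N(v_t)=-av_t+v_t^2(1+a-v_t)\ge-av_t+v_t^2$. So $S:=\E[v_t^2|X=x]$ satisfies
\begin{equation}\label{eq:S}
S\le\partial_tV^\ve-\Le V^\ve+aV^\ve+W^\ve.
\end{equation}
By \eqref{eq:char}, $|\dot v_t|\le C\Lambda$. Hence $S\ge c$ for $t\le c/\Lambda$, and \eqref{eq:Lambda} yields
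\[
\int_0^TS\,\md t\ge c\,\phi,\qquad\text{where }\ \phi:=\frac{\ve^2}{\ve^2+\rho},\qquad\int\rho\,\phi^2\,\md x=\Theta_\rho(\ve).
\]
With the notation of Section \ref{sec:proof}, we have $\rho'(\phi'-\phi)=-\phi\,(1-\phi')(\rho'-\rho)$. Writing $1-\phi'=(1-\phi)-(\phi'-\phi)$, we obtain
\[
\Le\phi=-\phi\,(1-\phi)\,\Delta_\ve\rho-\phi\int\frac{(\rho'-\rho)^2}{(\ve^2+\rho)(\ve^2+\rho')}\,\Psi(y)\,\md y.
\]
The denominator is at least $\ve^2\max(\rho,\rho')$. So \eqref{eq:glaeser} gives $|\Le\phi|\le C\phi$.

Multiply \eqref{eq:S} by $\rho\phi$, integrate over $(0,T)\times\R^d$, and move $\Le$ onto $\phi$. By the Cauchy-Schwarz inequality,
\[
c\,\Theta_\rho(\ve)\le C\,\Theta_\rho(\ve)^{1/2}\,\sup_{t\le T}\cH(t)^{1/2},
\]
which proves (a).

\paragraph{Proof of (b).}
Choose $\tilde k>k$ with $\theta(p,\tilde k)<\theta'$, and let $\rho\propto(1+|x|^2)^{-(d+\tilde k)/2}$. Define $L$ and $R$ by \eqref{eq:LR} with $\tilde k$ in place of $k$, and let $\mathcal O=\{|x|>R\}$. Then $\int_{\mathcal O}\rho$ is comparable to $L^{-p}$. By \eqref{eq:Lambda}, $\Lambda\le CL^2$ on $\mathcal O$. The datum
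\[
f_0^\ve=\rho(x)\,\big(\one_{\mathcal O}(x)\,\mu_L(\bu)+\one_{\mathcal O^c}(x)\,\mu(\bu)\big)
\]
satisfies \eqref{hyp:mom}.

By Proposition \ref{prop:char}, $|v_t|+|w_t|\le CL$. So the source term in \eqref{eq:Veps} is $O(L^3)$ everywhere, and the maximum principle gives $\|V^\ve(t)\|_\infty\le CL^3t$. It follows that $|\Le V^\ve|\le CL^5t$ on $\mathcal O$. When $X\in\mathcal O$ we also have $|\dot v_t|\le CL^3$, hence $|v_t^3-v_0^3|\le CL^5t$. Inserting these bounds in \eqref{eq:Veps}, we find
\[
V^\ve(t,x)=-m_3L^3t+O\big(L^2t+L^5t^2\big),\qquad x\in\mathcal O.
\]
Take $t=c_0L^{-2}$ with $c_0$ small and fixed. For small $\ve$ we get $|V^\ve|\ge cL$ on $\mathcal O$, so
\[
\cH(t)\ge c\,L^{2-p}=c\,\ve^{\theta(p,\tilde k)}.
\]
This proves both assertions, since $\theta(2,\tilde k)=0$.

\paragraph{Proof of (c).}
Take $\rho,V_0\in\mathscr C_c^\infty$ with $\rho(0)>0$ and $V_0=x_1^4$ near $0$, and take $W_0=0$. By Proposition \ref{prop:lim}, $V$ is smooth. Suppose that $\sup_t\cH(t)=o(\ve^4)$ along a sequence. The difference $e=U-V$ solves
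\[
\partial_te=\Le e+N(U)-N(V)-(Z-W)+Q(\rho V)-V\,Q\rho.
\]
Test this equation with $\rho\varphi$, where $\varphi\in\mathscr C_c^\infty((0,T)\times\R^d)$. The function $\Le\varphi=\Delta_\ve(\rho\varphi)-\varphi\Delta_\ve\rho$ is bounded uniformly in $\ve$, so
\[
\int_0^T\!\!\int\rho\,\varphi\,\big[Q(\rho V)-V\,Q\rho\big]\,\md x\,\md t=o(\ve^2).
\]
By \eqref{eq:Q} and radial symmetry, $\ve^{-2}Qh\to c_4\Delta^2h$ for $h\in\mathscr C^\infty_c$, where $c_4=\frac1{24}\int y_1^4\Psi>0$. Hence $\rho\,[\Delta^2(\rho V)-V\Delta^2\rho]$ vanishes identically. But its value at $(t,x)=(0,0)$ is $24\rho(0)^2$, a contradiction.

\subsection{The hypotheses on the density}

\paragraph{Proof of (d).}
Take $\rho,V_0\in\mathscr C_c^\infty$ with $\rho(0)>0$ and $V_0=x_1$ near the support of $\rho$, and take $W_0=0$. Let $\re$ be the probability density proportional to $\rho\,\one_{|x_1|>l_\ve}$. We choose $l_\ve=K\ve$ for a compactly supported kernel and $l_\ve=K\ve|\log\ve|^{1/2}$ for a Gaussian kernel, with $K$ large. Then $\eta_\ve=O(\sqrt{l_\ve})$.

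By antisymmetry, only pairs of points on opposite sides of the removed slab contribute to the following integral, and therefore
\[
\Big|\int_{x_1>0}\re\,\Le U\,\md x\Big|\le\frac C{\ve^2}\int_{|y|>2l_\ve/\ve}\Psi(y)\,\md y\longrightarrow0 .
\]
Suppose that $\sup_t\cH(t)\to0$ along a sequence. Passing to the limit in \eqref{eq:U}, we get
\[
\frac\md{\md t}\int_{x_1>0}\rho V\,\md x=\int_{x_1>0}\rho\,(N(V)-W)\,\md x .
\]
Comparing with \eqref{eq:lim}, whose solution is smooth, we see that $\int_{x_1=0}\rho^2\,\partial_{x_1}V=0$ for all $t$. This is false at $t=0$.

\paragraph{Proof of (e).}
Choose $\alpha\in(0,\frac12)$ with $\alpha+\frac12>\beta$. Let $\rho$ be a compactly supported probability density, smooth away from $0$ and equal to $c\,|x|^\alpha$ on $[-1,1]$. Then $\rho\in H^\beta$. Let $V_0=\one_{x>0}$ and $W_0=0$, and suppose that a common limit $(V,W)$ exists for the two families below.

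In the first family, $\re$ is proportional to $\rho\,\one_{|x|>\ve}$, so $\eta_\ve^2=O(\ve^{1+2\alpha})=o(\ve)$. The two half-lines do not interact. Hence $U=\mathsf v(t)\one_{x>0}$ on $\{\re>0\}$, where $\mathsf v$ is the potential of a single neuron started from $(1,0)$. It follows that $V=\mathsf v(t)\one_{x>0}$ on $\{\rho>0\}$.

In the second family, $\re=\rho$. Let $I_j=[j\ve/2,(j+1)\ve/2)$, and let $U_j$ be the mean of $U$ on $I_j$ for the measure $\rho\,\md x$. If $I_j\subset[-1,1]$, its mass is at least $c\,\ve\,(\ve(1+|j|))^\alpha$. Moreover $\Psi_\ve(x-x')=1/(2\ve)$ on $I_j\times I_{j+1}$. Let $\ve\le\de\le\frac12$ and $j_0=\lfloor2\de/\ve\rfloor$. Jensen's inequality gives
\[
\cD(U)\ge\frac c\ve\sum_{j=-j_0}^{j_0-1}\big(\ve(1+|j|)\big)^{2\alpha}\,|U_{j+1}-U_j|^2.
\]
By the Cauchy-Schwarz inequality, for $|i|,|j|\le j_0$,
\[
|U_i-U_j|^2\le C\,\cD(U)\sum_{|l|\le j_0}\ve\,\big(\ve(1+|l|)\big)^{-2\alpha}\le C\,\de^{1-2\alpha}\,\cD(U).
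\]
The means of $U$ on $[0,j_0\ve/2)$ and on $[-j_0\ve/2,0)$ are convex combinations of the $U_j$. As $\ve\to0$, they converge to $\mathsf v(t)$ and $0$, uniformly in time. By \eqref{eq:energy}, $\int_0^T\mathsf v^2\,\md t\le C\de^{1-2\alpha}$ for every small $\de$. This contradicts $\mathsf v(0)=1$, and ends the proof of Theorem \ref{thm:opt}. \qed

\section{Proof of Proposition \ref{prop:lim}}\label{sec:lim}

\paragraph{Step 1: existence.} Apply Steps 1 to 3 of Section \ref{sec:conv} with $\re=\rho$.

\paragraph{Step 2: uniqueness.}
Let $(e,\hat e)$ be the difference of two weak solutions $(V,W)$ and $(\widetilde V,\widetilde W)$. Then
\[
\partial_t(\rho e)=\sigma\dv J[e]+\rho h,\qquad h=N(V)-N(\widetilde V)-\hat e .
\]
This relation is linear in $(e,h)$. We mollify it in time and keep the same notation. For $\de>0$, the function $e_\de=\rho^2e/(\rho^2+\de)$ belongs to $H^1$, and
\[
\nabla e_\de=\frac{J[e]+2Y}{\rho^2+\de},\qquad Y:=\frac{\de\,\rho\,e\,\nabla\rho}{\rho^2+\de}.
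\]
Therefore
\[
J[e]\cdot\nabla e_\de\ge-\frac{|Y|^2}{\rho^2+\de}=-\frac{\de^2\rho^2}{(\rho^2+\de)^3}\,e^2\,|\nabla\rho|^2 .
\]
The last fraction is at most $1$ and tends to $0$ pointwise as $\de\to0$. Since $\nabla\rho\in L^2$, the right-hand side tends to $0$ in $L^1$. We test the equation with $e_\de$, let $\de\to0$, and then remove the mollification. This gives
\[
\frac12\int\rho\,e(t)^2\,\md x\le\int_0^t\!\!\int\rho\,h\,e\,\md x\,\md t'\le\int_0^t\!\!\int\rho\,\big(\kappa e^2+|e\hat e|\big)\,\md x\,\md t'.
\]
Together with $\partial_t\hat e=A(e,\hat e)$ and Gr\"onwall's lemma, this shows that $e=\hat e=0$ on $\{\rho>0\}$. On $\{\rho=0\}$, uniqueness is that of an ordinary differential equation.

\paragraph{Step 3: regularity.}
We use a viscous approximation, as in \cite{CRE}, and the classical energy method for degenerate equations \cite{OR}. For $\de\in(0,1]$, consider
\[
\partial_tV=\sigma\big[(\rho+\de)\Delta V+2\nabla\rho\cdot\nabla V\big]+N(V)-W,\qquad\partial_tW=A(V,W).
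\]
The first equation is uniformly parabolic, and $H^m$ is an algebra. So there is a local solution, continuous in $H^m$, with $V\in L^2_tH^{m+1}$, and it extends as long as its $H^m$ norm stays bounded. Since $N(V)=\mathsf c\,V$ with $\mathsf c\le\kappa$, the maximum principle and Gr\"onwall's lemma bound $V$ and $W$ in $L^\infty$, uniformly in $\de$. Moser's inequality then gives $\|N(V)\|_{H^m}\le C\|V\|_{H^m}$.

For a multi-index $\alpha$ with $|\alpha|\le m$, Leibniz' rule gives
\[
\partial_t\partial^\alpha V=\sigma\dv\big((\rho+\de)\nabla\partial^\alpha V\big)+E_\alpha+\partial^\alpha\big(N(V)-W\big),
\]
where, by \eqref{eq:glaeser},
\[
|E_\alpha|\le C\,|\nabla\rho|\,|\nabla^{m+1}V|+C\sum_{j\le m}|\nabla^jV|\le C\sqrt\rho\,|\nabla^{m+1}V|+C\sum_{j\le m}|\nabla^jV|.
\]
Multiply by $\partial^\alpha V$, integrate, and sum over $\alpha$. The term of order $m+1$ in $E_\alpha$ is absorbed by the dissipation, and we obtain
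\[
\frac\md{\md t}\big(\|V\|_{H^m}^2+\|W\|_{H^m}^2\big)+c\int(\rho+\de)\,|\nabla^{m+1}V|^2\,\md x\le C\,\big(\|V\|_{H^m}^2+\|W\|_{H^m}^2\big).
\]
Hence the solution is global. Uniformly in $\de$, the pair $(V,W)$ is bounded in $L^\infty_tH^m$, its time derivative in $L^\infty_tL^2$, and $\rho V$ in $L^2_tH^{m+1}$.

A subsequence therefore converges in $\mathscr C^0([0,T],L^2_{\rm loc})$ as $\de\to0$. The limit has the stated regularity and solves \eqref{eq:strong}. As $\nabla\rho=0$ on $\{\rho=0\}$, it is a weak solution in the sense of Definition \ref{def:sol}. By Step 2 it is the only one. \qed

\end{document}
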